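\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vspace{0.5cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.3cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
{\large\bf Photonic portal to the hidden sector\\[1mm]
with positive energy and no $\bm{Z}$-boson admixture}

\vspace{0.8cm}

{\bf Abstract}
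\end{center}

\begin{small}
The electroweak-symmetric ``photonic portal'' proposed by Kr\'olikowski contains a ghost, and it mixes the antisymmetric-tensor mediator with the $Z$ boson as well as with the photon. Both features are removed here. For any number of tensor fields in any electroweak representation, we find all stable Lagrangians of dimension at most four that are at most quadratic in these fields. They are characterized by a fixed kinetic term, the absence of nonminimal magnetic terms, and one matrix inequality. Their nonlinear Hamiltonian is nonnegative and their propagation is causal. If only the Standard-Model Higgs field breaks the symmetry, the $Z$ mixing is at least $\tan\theta_w$ times the photon mixing, unless a weak-doublet tensor is present. One doublet and one singlet give a stable portal that is purely photonic at tree level. For such portals we derive a sharp bound on the magnetic moment of the hidden fermion in terms of its self-interaction and the weak mixing angle.

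\vspace{0.5cm}

\noindent PACS numbers: 14.80.-j, 11.10.Ef, 12.60.-i, 95.35.+d

\vspace{0.3cm}

\end{small}

\newpage
\setcounter{page}{1}

\head{1. Introduction}

In Ref.~[1], Kr\'olikowski considered a hidden sector made of sterile Dirac fermions $\psi$ (``sterinos'', candidates for cold dark matter), sterile scalars $\varphi$ (``sterons'') and a massive antisymmetric-tensor field $A_{\mu\nu}$ of dimension one. Its link to the Standard Model is the ``photonic portal'', the first term in
\begin{equation}
-\frac12\sqrt f\,\left(\varphi F_{\mu\nu}+\zeta S_{\mu\nu}\right)A^{\mu\nu}\,,\qquad S_{\mu\nu}\equiv\bar\psi\sigma_{\mu\nu}\psi\,,
\label{portal}
\end{equation}
where $f$ and $\zeta$ are dimensionless. With the metric $(+,-,-,-)$, the mediator obeys
\begin{equation}
(\partial^\lambda\partial_\lambda+M^2)A_{\mu\nu}=\sqrt f\,\left(\varphi F_{\mu\nu}+\zeta S_{\mu\nu}\right).
\label{oldeq}
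\end{equation}
For $\vev\varphi\neq0$ it mixes with the photon, and sterinos acquire a magnetic moment. The main result of Ref.~[1] is an $SU(2)\times U(1)$-invariant extension of the portal,
\begin{equation}
-\frac12\Big(\sqrt f\sum_i\varphi_iW_i^{\mu\nu}+\sqrt{f'}\,\varphi B^{\mu\nu}\Big)A_{\mu\nu}\,,
\label{oldew}
\end{equation}
which involves a new isotriplet of scalars $\varphi_i$.

Two problems remain. First, only the Higgs doublet is supposed to break the symmetry, so $\vev{\varphi_i}=0$. The mediator then mixes with the hypercharge field alone. In the usual sign convention,
\begin{equation}
B_\mu=\cos\theta_w A_\mu-\sin\theta_w Z_\mu\,,\qquad W_{3\mu}=\sin\theta_w A_\mu+\cos\theta_w Z_\mu\,,
\label{weinberg}
\end{equation}
and the $Z$ admixture disappears only in the unphysical limit $\theta_w\to0$. Second, in terms of the electric and magnetic parts $e_k=A_{0k}$ and $b_k=-\frac12\varepsilon_{klm}A_{lm}$, the free Lagrangian behind Eq.~\eqref{oldeq} is
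\begin{equation}
\frac12\left(\partial_\lambda\ve\cdot\partial^\lambda\ve-M^2\ve^2\right)-\frac12\left(\partial_\lambda\vb\cdot\partial^\lambda\vb-M^2\vb^2\right).
\end{equation}
One of the two spin-1 particles is therefore a ghost, and both are coupled by Eq.~\eqref{portal}.

Kr\'olikowski later returned to the polarizations of the mediator, keeping Eq.~\eqref{oldeq} [2], and to the electroweak extension, eventually admitting a second symmetry-breaking vacuum value [3]. The ghost-free kinetic terms of a single tensor field are known [4]. The one we will need, and its duality with a massive vector field, are familiar from the theory of meson resonances [5]. Neutral Kalb--Ramond fields have been used as portals to dark matter [6], and their effective couplings, including the linear mixing with the photon, were classified by Plantier and Smith [7]. Weak-doublet tensor and vector bosons were introduced for other purposes in Ref.~[8], and the mixing of a dark vector with $W_3$ through a higher-dimension operator was studied in Ref.~[9]. A healthy free Lagrangian does not settle our question, however, since interactions of massive fields with spin can spoil constraints and causality [10].

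In this note we treat the full nonlinear bosonic system, with any number of neutral or charged tensors, dynamical non-Abelian gauge fields and arbitrary scalars. Section~2 gives necessary and sufficient conditions for its stability, and Section~3 shows that they imply causality. In Section~4 we find the smallest set of tensors for which the portal is purely photonic at the physical value of $\theta_w$, and construct a stable model. Section~5 bounds the sterino magnetic moment. To our knowledge, these results are not contained in the works just quoted.

\head{2. Electroweak portals with positive energy}

For antisymmetric tensors we write $X\cdot Y=\frac12X_{\mu\nu}Y^{\mu\nu}$. The dual $\tilde X$ is obtained by replacing the electric and magnetic parts $(\ve,\vb)$ of $X$ with $(\vb,-\ve)$. Let $G^I_{\mu\nu}$ be the four electroweak field strengths, with parts $(\vE^I,\vB^I)$. Let $\phi$ collect all real scalars, including the Higgs doublet $\Phi$, and let their potential $U\geq0$ vanish in the vacuum. Finally, let $A^a_{\mu\nu}$ $(a=1,\dots,N)$ be real tensors of dimension one, in any real representation of $SU(2)\times U(1)$. The indices $I$ and $a$ will mostly be suppressed.

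Up to total derivatives, the most general invariant bosonic Lagrangian of dimension at most four and at most quadratic in the tensors is
\begin{equation}
\cL=\cL_0+\cL_K+\frac12A\cdot\left[\cM(\phi)A+\cN(\phi)\tilde A\right]-A\cdot\left[P(\phi)G+Q(\phi)\tilde G\right]+\cL_\gamma\,,
\label{general}
\end{equation}
where $\cL_0=-\frac12G\cdot G+\frac12D_\mu\phi D^\mu\phi-U$ and
\begin{align}
\cL_K&=-\frac12\left(D^\mu\cA_{\mu\nu}\right)^TK\left(D_\rho\cA^{\rho\nu}\right),\qquad \cA\equiv(A,\tilde A)\,,\\
\cL_\gamma&={\rm Re}\left\{\gamma_{Iab}\,(\vE^I+i\vB^I)\cdot\left[(\ve^a+i\vb^a)\times(\ve^b+i\vb^b)\right]\right\}.
\label{gamma}
\end{align}
Here $K$ is a constant symmetric $2N\times2N$ matrix. The symmetric mass matrices $\cM,\cN$ are at most quadratic in $\phi$, and the $N\times4$ portal matrices $P,Q$ are at most linear. The complex constants $\gamma_{Iab}=-\gamma_{Iba}$ describe nonminimal magnetic couplings.

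To see that nothing is missing, recall that $\ve\pm i\vb$ carry the Lorentz representations $(1,0)$ and $(0,1)$. A commutator of covariant derivatives is a field strength, so terms such as $D^\mu A_{\mu\nu}D^\nu\phi$ are already included in $P$ and $Q$. Two symmetrized derivatives give one invariant for each pair of chiral tensors. This makes $N(N+1)+N^2$ real constants, which are the entries of $K$. Three antisymmetric tensors form an invariant only if they have equal chirality, and this gives Eq.~\eqref{gamma}.

We call the Lagrangian \eqref{general} {\it stable} if it has the following three properties.
\begin{enumerate}
\item[(a)] With the gauge fields dropped and the scalars at their vacuum values, it describes $N$ massive spin-1 particles of positive energy, and no ghost or tachyon. (Thus no tensor is purely auxiliary.)
\item[(b)] The matrix of second derivatives of the Hamiltonian density with respect to the nondynamical tensor components is nonsingular for all values of the fields. (Thus the number of degrees of freedom never changes.)
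\item[(c)] The energy is bounded below on the data that satisfy the constraints.
\end{enumerate}
We will show that {\it the Lagrangian \eqref{general} is stable if and only if, after a constant linear redefinition of the tensors and their duals,}
\begin{equation}
\cL_K=-\frac12\sum_aD^\mu A^a_{\mu\nu}\,D_\rho A^{a\,\rho\nu}\,,\qquad\gamma=0\,,\qquad
\Delta(\phi)\equiv\cM-QQ^T>0\quad\mbox{\it for all }\phi\,.
\label{criterion}
\end{equation}
The last condition means positive definiteness. Note that $P$ and $\cN$ are not restricted at all.

We begin with property (a). At zero spatial momentum, each Cartesian component $x\in\mathbb R^{2N}$ of $(\ve,\vb)$ has the Lagrangian
\begin{equation}
\frac12\dot x^TK\dot x-\frac12x^TRx\,,\qquad R=\begin{pmatrix}\cM&\cN\\ \cN&-\cM\end{pmatrix}.
\label{rest}
\end{equation}
The duality map $J(e,b)=(b,-e)$ satisfies $J^TRJ=-R$. Hence $R$ has equally many positive and negative eigenvalues. Particles of positive energy correspond to modes $x_r$ with $Rx_r=m_r^2Kx_r$, $m_r^2>0$ and $x_r^TKx_s=\delta_{rs}$. Since $R$ is positive on their span $X$, there are at most $N$ of them.

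By (a) there are exactly $N$. Then $R$ is nonsingular, and it is negative definite on the $R$-orthogonal complement $Y$ of $X$. This complement is also $K$-orthogonal to $X$. Diagonalizing both forms on $Y$, we obtain there the Lagrangian $\frac12\sum_j(k_j\dot y_j^2+y_j^2)$. A coefficient $k_j>0$ would give a tachyon, and $k_j<0$ a ghost. So $KY=0$, and
\begin{equation}
K=\sum_{r=1}^N\ell_r\ell_r^T\,,\qquad\ell_r=Kx_r\,.
\end{equation}
Since $R$ is negative on $Y$ and positive on $JY$, we have $Y\cap JY=0$. The $2N$ linear forms $\ell_r^Tx$ and $\ell_r^TJx$ are therefore independent. They are the electric and magnetic parts of the tensors $\ell_r^T\cA$, which we take as the new fields $A^r$. This substitution preserves the form \eqref{general} and gives the kinetic term in Eq.~\eqref{criterion}. Because $K$ is gauge invariant, the gauge group acts on the new fields by orthogonal matrices.

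Now write $\cL_\gamma=\vE\cdot\vu+\vB\cdot\vu'$, where $\vu$ and $\vu'$ are combinations of vector products of the $\ve^a$ and $\vb^a$. In three-dimensional notation,
\begin{align}
\cL={}&\frac12(\vE^2-\vB^2)+\frac12(D_0\ve-\vD\times\vb)^2-\frac12(\vD\cdot\ve)^2
+\frac12\vb\cdot\cM\vb-\frac12\ve\cdot\cM\ve-\ve\cdot\cN\vb\nonumber\\
&+\vE\cdot(P^T\ve+Q^T\vb+\vu)+\vB\cdot(Q^T\ve-P^T\vb+\vu')+\frac12D_\mu\phi D^\mu\phi-U\,.
\label{three}
\end{align}
The components $\vb$ are nondynamical. The momenta conjugate to $\ve$ and (up to sign) to the gauge potentials are
\begin{equation}
\bm\pi=D_0\ve-\vD\times\vb\,,\qquad\bm\Pi=\vE+P^T\ve+Q^T\vb+\vu\,.
\end{equation}
Gauss's law equates $\vD\cdot\bm\Pi$ to a charge density bilinear in $(\ve,\bm\pi)$ and in the scalars and their momenta. Imposing it, and integrating $\bm\pi\cdot\vD\times\vb$ by parts, we find the Hamiltonian density
\begin{equation}
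\cH=\cH_1+\vb\cdot\vw-\frac12\vb\cdot\Delta\vb+\cH_\gamma\,,
\label{ham}
\end{equation}
where
\begin{align}
\cH_1&=\frac12\left[(\bm\Pi-P^T\ve)^2+(\vB-Q^T\ve)^2+\bm\pi^2+(\vD\cdot\ve)^2+\ve\cdot\Delta\ve\right]+\cH_\phi\,,\nonumber\\
\vw&=\vD\times\bm\pi+\cN\ve+P\vB-Q(\bm\Pi-P^T\ve)\,,\label{pieces}\\
\cH_\gamma&=\frac12\vu^2-\vu\cdot(\bm\Pi-P^T\ve-Q^T\vb)-\vu'\cdot\vB\,,\nonumber
\end{align}
and $\cH_\phi\geq0$ is the usual scalar energy density.

Suppose first that the conditions \eqref{criterion} hold. Then (b) is evident, $\vb=\Delta^{-1}\vw$, and
\begin{equation}
\cH=\cH_1+\frac12\vw\cdot\Delta^{-1}\vw\;\geq\;0
\label{positive}
\end{equation}
for fields of any strength. This proves (c). Moreover $\cM>0$, so Eq.~\eqref{rest} yields $N$ particles of positive energy with the squared-mass matrix $\cM+\cN\cM^{-1}\cN>0$. This proves (a).

Conversely, assume stability. Property (b), applied where all fields except $\phi$ vanish, says that $\Delta(\phi)$ is never singular. Suppose that $\Delta(\phi_0)n=-\delta\,n$ for some $\phi_0$, a unit vector $n$ and $\delta>0$. Take data with vanishing gauge potentials, $\bm\Pi$, $\ve$ and scalar momenta, so that Gauss's law holds. Let $\phi=\phi_0$ in a ball, with $\phi$ reaching its vacuum value outside a larger ball. For a vector field $\bm\omega$ supported in the first ball, put
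\begin{equation}
\bm\pi=n\,\bm\omega\,,\qquad\vb=-\frac n\delta\,\nabla\times\bm\omega\,.
\end{equation}
All the $\vb^a$ are parallel at each point, so $\cH_\gamma$ and its first derivative with respect to $\vb$ vanish. The constraint $\partial\cH/\partial\vb=0$ is thus satisfied, and the energy is
\begin{equation}
\int d^3x\,\cH_\phi+\frac12\int d^3x\left[\bm\omega^2-\frac1\delta(\nabla\times\bm\omega)^2\right].
\end{equation}
For a transverse wave $\bm\omega$ with a fixed envelope and growing wave number, this tends to $-\infty$, contrary to (c). Hence $\Delta(\phi)>0$ everywhere.

It remains to exclude $\gamma\neq0$. At a point where $\ve=\vb=0$, the fields $\bm\Pi$ and $\vB$ can be arbitrary, the constraint being met by a suitable value of $\vD\times\bm\pi$. The part of $-\cH$ quadratic in $\vb$ is there
\begin{equation}
\frac12\vb\cdot\Delta\vb-{\rm Re}\left[\gamma_{Iab}(\bm\Pi^I+i\vB^I)\right]\cdot(\vb^a\times\vb^b)\,.
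\end{equation}
If $\gamma\neq0$, the second form is nonzero for some $\bm\Pi,\vB$. It is traceless, so it has a negative eigenvalue. As $\bm\Pi$ and $\vB$ are scaled up from zero, the sum passes from positive definite to indefinite and must become singular on the way. This contradicts (b) and completes the proof.

Let us apply the criterion to the interaction \eqref{oldew}, with one sterile tensor of constant mass. The kinetic term must be that of Eq.~\eqref{criterion} for some combination $\cos\vartheta\,A+\sin\vartheta\,\tilde A$. In terms of this combination, $Q\propto\sin\vartheta\,(\sqrt f\varphi_i,\sqrt{f'}\varphi)$, and $\Delta>0$ for all scalar values forces $\sin\vartheta=0$. In particular, the customary Kalb--Ramond kinetic term ($\vartheta=\pi/2$) gives $\Delta=M^2-f\sum_i\varphi_i^2-f'\varphi^2$, which is positive only for weak scalar fields. So the model of Ref.~[1] has a unique stable kinetic term, and this term works for all $f$ and $f'$. It changes the left-hand side of Eq.~\eqref{oldeq} into
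\begin{equation}
\partial_\mu\partial^\rho A_{\rho\nu}-\partial_\nu\partial^\rho A_{\rho\mu}+M^2A_{\mu\nu}\,.
\end{equation}
The low-momentum couplings of Ref.~[1] depend only on the mass term and survive, while the quanta of positive parity disappear.

\head{3. Causal propagation}

Next we show that {\it every stable Lagrangian \eqref{general} has a local Cauchy problem with propagation inside the light cone, for fields of any strength}. We combine the tensor--vector duality [5] with the Stueckelberg method. (For stability and causality of Abelian scalar--vector theories, {\it cf.}\ Ref.~[11].)

Introduce vectors $V^a_\mu$ in the same representation as $A^a_{\mu\nu}$, put $C_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu$, and make the replacement
\begin{equation}
\cL_K\;\longrightarrow\;\frac12V_\nu V^\nu-A\cdot C\,.
\end{equation}
The equation for $V$ gives $V_\nu=-D^\mu A_{\mu\nu}$ and restores $\cL_K$, so the two theories are equivalent. The equation for $A$ is now algebraic,
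\begin{equation}
\cM A+\cN\tilde A=C+PG+Q\tilde G\,,
\end{equation}
and has a unique solution because $\cM>0$. Eliminating $A$ and writing $\cF=(G,C)$, we obtain
\begin{equation}
\cL=-\frac12\cF\cdot\Gamma\cF-\frac12\cF\cdot\Theta\tilde\cF+\frac12V_\nu V^\nu+\frac12D_\mu\phi D^\mu\phi-U\,,
\label{dual}
\end{equation}
with symmetric matrices $\Gamma$ and $\Theta$ that are smooth functions of $\phi$.

To find $\Gamma$, take a purely electric $\cF$ with components $\bm{\mathcal E}=(\vE,\vE_C)$ and set $\mathbf y=\vE_C+P\vE$. The relevant terms of the Lagrangian are
\[
\frac12\vE^2+\frac12\vb\cdot\cM\vb-\frac12\ve\cdot\cM\ve+\ve\cdot(\mathbf y-\cN\vb)+\vb\cdot Q\vE\,.
\]
Eliminating $\ve$ and then $\vb$ gives
\begin{equation}
\bm{\mathcal E}\cdot\Gamma\bm{\mathcal E}=\min_{\vb}\left[(\mathbf y-\cN\vb)\cdot\cM^{-1}(\mathbf y-\cN\vb)+(\vE+Q^T\vb)^2+\vb\cdot\Delta\vb\right].
\label{Gamma}
\end{equation}
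The bracket vanishes only for $\vb=\vE=\mathbf y=0$. Therefore $\Gamma>0$, whatever the value of $P$.

Now substitute $V_\mu\to V_\mu+D_\mu\chi$ with new scalars $\chi^a$. The theory gains the gauge symmetry $\delta V_\mu=-D_\mu\lambda$, $\delta\chi=\lambda$, and the original one is its gauge $\chi=0$. Since $[D_\mu,D_\nu]=G^I_{\mu\nu}t_I$, where $t_I$ are the generators multiplied by the gauge couplings, we have $C\to C+G^It_I\chi$. Thus the mass term of $V$ becomes a kinetic term for $\chi$, and the only other effect is the shift
\begin{equation}
P_I\;\longrightarrow\;P_I+t_I\chi
\end{equation}
of the columns of $P$. By Eq.~\eqref{Gamma}, $\Gamma(\phi,\chi)$ is still positive definite for all values of its arguments.

Let $\mathcal V_\mu$ collect the electroweak potentials and $V_\mu$, and impose $\partial^\mu\mathcal V_\mu=0$. The $\Theta$ term contributes no second derivatives, by the Bianchi identity. The second-derivative parts of the field equations are then $\Gamma\,\partial^2\mathcal V_\nu$, $\partial^2\phi$ and $\partial^2\chi$. After multiplication of the first by $\Gamma^{-1}$, the whole system takes the form
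\begin{equation}
\partial^\lambda\partial_\lambda\Psi=\mathcal R(\Psi,\partial\Psi)\,,\qquad\Psi=(\mathcal V_\mu,\phi,\chi)\,,
\end{equation}
with $\mathcal R$ smooth. For smooth data, such a semilinear wave system has a unique local solution, whose value at a point depends only on the data in the backward light cone [12].

The gauge condition is preserved in time. Indeed, the Noether identities give a linear homogeneous equation for $\partial^\mu\mathcal V_\mu$ with principal part $\Gamma\,\partial^2$. This divergence is chosen to vanish initially, and its initial time derivative vanishes by the Gauss constraints. Since $A_{\mu\nu}$ is a local function of $\Psi$ and $\partial\Psi$, it propagates causally too.

\head{4. ``Photonic portal'' without the $\bm Z$ boson}

As in Ref.~[1], assume that the only scalars with vacuum values are $\Phi$ and electroweak singlets. In the vacuum, the neutral linear part of $PG$ is $p_\gamma F+p_ZZ$, where $p_\gamma$ and $p_Z$ are vectors in the space of tensors and $Z$ stands for $\partial_\mu Z_\nu-\partial_\nu Z_\mu$. We call the portal {\it purely photonic} if $F$ occurs in $PG+Q\tilde G$ but $Z$ does not.

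Since $P$ is at most linear in the scalars, the tensors that mix with gauge fields must have the quantum numbers of $B$, $W_i$, $\Phi B$ or $\Phi W_i$. These are singlets and triplets of hypercharge zero, and doublets and quartets of hypercharge $1/2$. A singlet can mix only with $B$. The neutral members of a triplet or quartet can mix only with $W_3$. By Eq.~\eqref{weinberg}, the ratio of the $Z$ and photon couplings is $-\tan\theta_w$ in the first case and $\cot\theta_w$ in the second. Different multiplets are orthogonal, and $\theta_w<\pi/4$. Hence {\it in the absence of doublet tensors}
\begin{equation}
|p_Z|\;\geq\;\tan\theta_w\,|p_\gamma|\,,
\label{gap}
\end{equation}
and the same holds for $Q$. The interaction \eqref{oldew} saturates this inequality, and no further scalars without symmetry-breaking vacuum values can improve on it.

In a purely photonic portal, then, only doublets mix with the photon. On the other hand, $S_{\mu\nu}$ is sterile and has dimension three, so it couples only to singlets. {\it A purely photonic portal to sterinos needs at least one doublet and one singlet tensor.} We now show that one of each is enough.

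Take the singlet $A_{\mu\nu}$ and a complex doublet $T_{\mu\nu}$ with the hypercharge of $\Phi$. The scalar triplet is no longer needed. Add to $\cL_0$ and the fermion terms the invariant Lagrangian
\begin{align}
&-\frac12\partial^\mu A_{\mu\nu}\,\partial_\rho A^{\rho\nu}-(D^\mu T_{\mu\nu})^\dagger D_\rho T^{\rho\nu}
+\frac12M_A^2\,A\cdot A+M_T^2\,T^\dagger\cdot T+\frac12\Sigma\cdot\Sigma\nonumber\\
&-\kappa\Big[T^\dagger\cdot\Big(\cos\theta_w\,B-\sin\theta_w\sum_i\tau_iW_i\Big)\Phi+{\rm h.c.}\Big]-z_0\,A\cdot S\,,
\label{model}
\end{align}
where $\tau_i$ are the Pauli matrices, $\tan\theta_w=g'/g$, and
\begin{equation}
\Sigma_{\mu\nu}=\lambda_1\varphi A_{\mu\nu}-\lambda_2\left(\Phi^\dagger T_{\mu\nu}+T^\dagger_{\mu\nu}\Phi\right).
\end{equation}
The constants $\kappa,\lambda_1,\lambda_2,z_0$ are real and dimensionless, and $M_A^2,M_T^2>0$. Here $Q=\cN=\gamma=0$, while $\cM(\phi)$ is a positive constant matrix plus a nonnegative matrix of rank at most one. So the conditions \eqref{criterion} hold, and the model is stable and causal for all values of its couplings.

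In the unitary gauge, write $\Phi=(0,h/\sqrt2)$ and $T=(T^+,(T_1+iT_2)/\sqrt2)$, with $\vev h=v$. Then $\Sigma=\lambda_1\varphi A-\lambda_2hT_1$, and the $\kappa$ term becomes
\begin{equation}
-\kappa h\left[T_1\cdot(\cos\theta_wB+\sin\theta_wW_3)-\sin\theta_w\left(T^-\cdot W^++T^+\cdot W^-\right)\right].
\end{equation}
The combination multiplying $T_1$ is $F_{\mu\nu}$ plus a term bilinear in $W^\pm_\mu$. It contains no $Z$, so the portal is purely photonic. At tree level the $Z$ propagator is that of the Standard Model, and sterinos have no $Z$ form factor at any momentum transfer. The decays $Z\to\bar\psi\psi$ and $Z\to\mbox{steron}+\gamma$, which follow from Eq.~\eqref{oldew} when kinematically allowed, are absent at this order.

At momenta small compared with $M_1=(M_T^2+\lambda_2^2v^2)^{1/2}$, the field $T_1$ can be eliminated. For $h=v$ this produces the neutral term
\begin{equation}
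-\frac{v^2}{2M_1^2}\left(\kappa F+\lambda_1\lambda_2\varphi A\right)\cdot\left(\kappa F+\lambda_1\lambda_2\varphi A\right).
\end{equation}
Its diagonal parts renormalize the photon field and the mass of $A$. Its cross term, together with the sterino coupling, is precisely the original interaction \eqref{portal}, with
\begin{equation}
\sqrt f=\frac{\kappa\lambda_1\lambda_2v^2}{M_T^2+\lambda_2^2v^2}\,,\qquad\sqrt f\,\zeta=z_0\,.
\end{equation}
Thus Eq.~\eqref{portal} is recovered at the physical value of $\theta_w$, from interactions of dimension four, with no second source of electroweak breaking.

\head{5. Sterino magnetic moment}

Consider any stable portal with $Q=\cN=0$ and a sterino coupling $-\sum_az_aA^a\cdot S$. We work at tree level and assume no direct coupling of the tensors to quarks and leptons. Below, $\cM$ is the vacuum mass matrix and $p\equiv p_\gamma$.

At momentum $q$, a tensor splits into a part of the form $q_\mu a_\nu-q_\nu a_\mu$ and a part annihilated by $q^\mu$. The kinetic term \eqref{criterion} acts only on the first part, so the two have the kernels $\cM-q^2$ and $\cM$, respectively. The field $F_{\mu\nu}$ is entirely of the first kind. Eliminating the tensors, we get for the photon and sterino terms
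\begin{equation}
-\frac12\left[1+\epsilon(q^2)\right]F\cdot F-\eta(q^2)\,F\cdot S\,,
\end{equation}
with
\begin{equation}
\epsilon(q^2)=p^T(\cM-q^2)^{-1}p\,,\qquad\eta(q^2)=p^T(\cM-q^2)^{-1}z\,.
\label{formfactors}
\end{equation}
There is also a sterino self-interaction, which tends to $-\frac12G_\psi\,S\cdot S$ for $q\to0$, where $G_\psi=z^T\cM^{-1}z$. Let $\epsilon_0=\epsilon(0)$, and define the magnetic moment by the coupling $-\mu_\psi S_{\mu\nu}F^{\mu\nu}$ to the normalized photon field. Then
\begin{equation}
\mu_\psi=\frac{p^T\cM^{-1}z}{2\sqrt{1+\epsilon_0}}\,,\qquad
\mu_\psi^2\;\leq\;\frac{G_\psi}4\,\frac{\epsilon_0}{1+\epsilon_0}\,.
\label{moment}
\end{equation}
The inequality is that of Cauchy and Schwarz for the positive form $\cM^{-1}$. For the interaction \eqref{oldew}, the first formula gives Eq.~(23) of Ref.~[1], corrected by the finite photon renormalization mentioned there.

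For a purely photonic portal, two further consequences follow. First, $p$ lies among the doublets and $z$ among the singlets, so $p^Tz=0$. The form factor $\eta(q^2)$ therefore falls at least as $1/q^4$, whereas for Eq.~\eqref{oldew} it falls as $1/q^2$.

Second, $\epsilon_0$ can be read off from electroweak observables. The $Z$ boson does not mix, so $m_Z=gv/(2\cos\theta_w)$, and its fermion couplings measure $\theta_w$ itself. The tensor correction to the $W$ self-energy vanishes at $q^2=0$, so $\sqrt2\,G_F=1/v^2$. The electric charge at zero momentum is given by $4\pi\alpha=g^2\sin^2\theta_w/(1+\epsilon_0)$. Combining these relations, we find
\begin{equation}
\sin^22\theta_w=(1+\epsilon_0)\sin^22\theta_0\,,\qquad\sin^22\theta_0\equiv\frac{4\pi\alpha}{\sqrt2\,G_Fm_Z^2}\,,
\end{equation}
where $\theta_0$ is the Standard-Model value inferred from $\alpha$, $G_F$ and $m_Z$. So such a portal always raises the weak angle, and {\it for any number of mediators with any masses}
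\begin{equation}
\mu_\psi^2\;\leq\;\frac{G_\psi}4\left(1-\frac{\sin^22\theta_0}{\sin^22\theta_w}\right).
\label{bound}
\end{equation}
For illustration, with $\sin^2\theta_w\simeq0.231$, an allowed excess $\sin^2\theta_w-\sin^2\theta_0$ of $3\times10^{-4}$ gives $|\mu_\psi|$ at most about $0.015\sqrt{G_\psi}$.

The coefficient in Eq.~\eqref{bound} cannot be lowered. In the model \eqref{model}, in the basis $(A,T_1)$, we have $p=(0,\kappa v)$, $z=(z_0,0)$ and
\begin{equation}
\cM=\begin{pmatrix}M_A^2+\lambda_1^2\vev\varphi^2&-\lambda_1\lambda_2v\vev\varphi\\-\lambda_1\lambda_2v\vev\varphi&M_T^2+\lambda_2^2v^2\end{pmatrix},\qquad
\eta(q^2)=\frac{z_0\kappa\lambda_1\lambda_2v^2\vev\varphi}{\det(\cM-q^2)}\,.
\end{equation}
The ratio of the left-hand side of Eq.~\eqref{bound} to its right-hand side is
\begin{equation}
\frac{\cM_{12}^2}{\cM_{11}\cM_{22}}=\frac{\lambda_1^2\vev\varphi^2}{M_A^2+\lambda_1^2\vev\varphi^2}\;\frac{\lambda_2^2v^2}{M_T^2+\lambda_2^2v^2}\,.
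\end{equation}
Within the class of stable Lagrangians this can be made arbitrarily close to one, while $\kappa$ and $z_0$ keep $\epsilon_0$ and $G_\psi$ at any prescribed values.

\head{6. Conclusion}

The interaction \eqref{oldew} showed that a tensor portal can respect the electroweak symmetry. The criterion \eqref{criterion} decides which portals of the general form \eqref{general} do so with positive energy, and all of these turn out to be causal. Among them, the $Z$ admixture obeys the bound \eqref{gap} unless a doublet tensor is present. The model \eqref{model} removes it with the smallest possible set of tensors. Its sterino form factor is softer than in Ref.~[1], and its magnetic moment is limited by Eq.~\eqref{bound}.

The scope of these results should be kept in mind. The proofs of stability and causality concern the classical bosonic fields, and do not cover cubic or quartic tensor self-interactions. The tensor propagator contains the nondecreasing part $\cM^{-1}$, so a stable portal is an effective theory and is not renormalizable by power counting. Loops can generate other kinetic terms [13], which must be treated as perturbations below the cutoff. The ratio of the two doublet couplings in Eq.~\eqref{model} is not protected by a symmetry and has to be readjusted beyond tree level. The allowed couplings of the doublet to quarks and leptons have been set to zero.

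We have not computed the sterino relic density or made a fit to data. The natural place to test a purely photonic portal is the charged partner $T^\pm$, which must accompany it and which mixes with $W^\pm$.

\vspace{0.7cm}

\centerline{\bf References}

\vspace{0.3cm}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}

\item W.~Kr\'olikowski, {\it Photonic portal to the hidden sector and the electroweak symmetry}, arXiv:0905.3987.

\item W.~Kr\'olikowski, arXiv:0911.5614; arXiv:1001.4385.

\item W.~Kr\'olikowski, arXiv:1211.6010; arXiv:1603.06380.

\item P.~van Nieuwenhuizen, {\it Nucl. Phys.} {\bf B 60}, 478 (1973); Y.~Horii, T.~Murata and T.~Kobayashi, arXiv:2512.17348.

\item G.~Ecker, J.~Gasser, A.~Pich and E.~de Rafael, {\it Nucl. Phys.} {\bf B 321}, 311 (1989); G.~Ecker, J.~Gasser, H.~Leutwyler, A.~Pich and E.~de Rafael, {\it Phys. Lett.} {\bf B 223}, 425 (1989); J.~Bijnens and E.~Pallante, {\it Mod. Phys. Lett.} {\bf A 11}, 1069 (1996).

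\item A.~Dashko and R.~Dick, arXiv:1809.01089; A.J.~Magnus, J.G.~Fenwick and R.~Dick, arXiv:2409.05915.

\item C.~Plantier and C.~Smith, arXiv:2506.04795; see also arXiv:2602.14839.

\item M.V.~Chizhov, {\it Mod. Phys. Lett.} {\bf A 8}, 2753 (1993); M.V.~Chizhov and G.~Dvali, {\it Phys. Lett.} {\bf B 703}, 593 (2011).

\item G.~Barello, S.~Chang and C.A.~Newby, {\it Phys. Rev.} {\bf D 94}, 055018 (2016).

\item G.~Velo and D.~Zwanziger, {\it Phys. Rev.} {\bf 188}, 2218 (1969); for self-interacting $p$-forms, F.M.~Ramazano\u{g}lu and K.\.{I}.~\"Unl\"ut\"urk, arXiv:2606.23731.

\item P.~Fleury, J.P.~Beltr\'an Almeida, C.~Pitrou and J.-P.~Uzan, arXiv:1406.6254.

\item C.D.~Sogge, {\it Lectures on Non-Linear Wave Equations}, 2nd ed., International Press, Boston, 2008, Chapter~I.

\item K.~Kampf, J.~Novotn\'y and J.~Trnka, {\it Phys. Rev.} {\bf D 81}, 116004 (2010).

\end{enumerate}

\end{document}
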